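\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\title[Total variation below aperture one third]{Total variation of maximal functions below aperture one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mmd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}

\begin{document}
\begin{abstract}
We prove that the nontangential Hardy--Littlewood maximal operator of aperture $\alpha$ on the real line does not increase total variation when $\alpha\ge\frac15$. This was known for $\alpha\ge\frac13$, which is exactly the range in which the maximal function has no peaks away from the original function. We also prove that for every aperture, and in particular for the centered operator, the variation grows at most by the factor $1+\log 12<3.49$. The previous constant, due to Kurka, was $240{,}004$. The conjecture that the centered constant is one remains open.
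\end{abstract}
\maketitle

\section{Introduction}

For $\alpha\ge0$ and $f\in L^1_{loc}(\R)$, the \emph{nontangential maximal function} is
\[
M^{\alpha}f(x)=\sup_{t>0,\ |x-y|\le\alpha t}\ \frac1{2t}\int_{y-t}^{y+t}|f(s)|\mmd s .
\]
Thus $M=M^0$ is the centered Hardy--Littlewood maximal operator and $M^1$ is the uncentered one. We study the effect of these operators on the total variation
\[
\V(f)=\sup_{x_0<\dots<x_N}\ \sum_{i=1}^{N}|f(x_i)-f(x_{i-1})|,
\]
and write $BV(\R)$ for the space of functions with $\V(f)<\infty$.

The regularity theory of maximal functions began with Kinnunen's theorem \cite{kinnunen} that $M$ is bounded on $W^{1,p}$ for $p>1$. At the endpoint $p=1$, Tanaka \cite{tanaka} obtained $\|(M^1f)'\|_1\le2\|f'\|_1$ on the line. Aldaz and P\'erez L\'azaro \cite{apl} then proved the sharp inequality $\V(M^1f)\le\V(f)$.

The centered operator is harder. Kurka \cite{kurka} proved that $\V(Mf)\le 240{,}004\,\V(f)$, and Temur \cite{temur} adapted the proof to the integers. The best constant is conjectured to be one; see \cite{bchp,kurka}. Bilz and Weigt \cite{bw} confirmed this for indicator functions and, more generally, when almost everywhere $f=0$ or $f=Mf$. Related results are in \cite{hks}, and Carneiro and Weigt \cite{cw} recently treated indicator functions for all symmetric decreasing kernels. For general $f$, the constant recorded in \cite{cw} is still Kurka's.

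Ramos \cite{ramos} approached the conjecture through the family $M^\alpha$. He observed that $\V(M^\alpha f)$ is non-increasing in $\alpha$, and proved that $\V(M^\alpha f)\le\V(f)$ for $\alpha\ge\frac13$; see also \cite{toulson}. As in \cite{apl}, the proof excludes local maxima of $M^\alpha f$ that are detached from $f$. Such maxima do occur for every $\alpha<\frac13$ \cite[Theorem 2]{ramos}. Our first result is that the sharp inequality survives their appearance.

\begin{theorem}\label{sharp}
Let $\alpha\ge\frac15$. Then, for every $f\in BV(\R)$,
\[
\V(M^{\alpha}f)\le\V(f).
\]
\end{theorem}

The constant cannot be lowered for any $\alpha$, as $f=\chi_{[0,1]}$ shows. Our second result covers the remaining apertures.

\begin{theorem}\label{centered}
For every $\alpha\ge0$ and every $f\in BV(\R)$,
\[
\V(M^{\alpha}f)\le(1+\log12)\,\V(f).
\]
In particular, the centered maximal function satisfies $\V(Mf)\le3.49\,\V(f)$.
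\end{theorem}

The proof is short and does not use Kurka's theorem. The same constant holds on the integers, as we recall in Section \ref{comments}. We do not prove the conjectured constant one for $0\le\alpha<\frac15$.

Both proofs count components of superlevel sets. Passing from $f$ to $M^\alpha f$ creates some components and merges others. For Theorem \ref{sharp} we show that each detached maximum forces mergers at \emph{lower} levels, and a packing estimate shows that no merger is spent more than once. For Theorem \ref{centered} we shrink the optimal interval of a detached maximum towards the end of the half in which $f$ is largest. The resulting loss in the average is charged to \emph{higher} levels of $f$.

Several ingredients have precedents. Superlevel sets are the basis of Weigt's work in higher dimensions \cite{weigt}. Paying for a peak of $Mf$ with oscillation of $f$ at the scale of the optimal radius is the idea of Kurka's proof. Integrating a derivative bound of size $1/r$ across a gap of $f$ is the main step in \cite{bw}. Our way of assigning levels to maxima is a variant of the elder rule of persistent homology \cite{eh}.

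\section{Basic definitions and properties}

For a compact interval $I$ and $c\ge0$, let $cI$ be the concentric closed interval of length $c|I|$, and let $f_I$ be the average of $f$ over $I$. For $f\ge0$ we then have
\[
M^\alpha f(x)=\sup\{f_I\colon x\in\alpha I\}.
\]
Let $\A$ be the class of nonnegative, continuous, compactly supported functions that are affine on each of finitely many intervals covering $\R$. If $f\in\A$, then $M^\alpha f$ is Lipschitz, tends to $0$ at infinity, and satisfies $M^\alpha f\ge f$.

\begin{lemm}[Reduction to $\A$]\label{reduction}
Let $\alpha\ge0$ and $C\ge1$. Suppose that
\[
\V(M^\alpha g)\le\V(g)+(C-1)\big(\V(g)-2\|g\|_\infty\big)\qquad\text{for all }g\in\A .
\]
Then $\V(M^\alpha f)\le C\V(f)$ for all $f\in BV(\R)$.
\end{lemm}

\begin{proof}
Since $\V(|f|)\le\V(f)$, we may assume $f\ge0$. Let $\ell_\pm$ be the limits of $f$ at $\pm\infty$. Given $n$, let $c_k$ be the infimum of $f$ on $[\frac kn,\frac{k+1}n]$ if $|k|\le n^2$, and let $c_k=0$ otherwise. Let $g_n\in\A$ interpolate linearly the values $g_n(\frac kn)=\min\{c_{k-1},c_k\}$. Then $g_n\le f$, $g_n\to f$ at every point of continuity of $f$, and
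\[
\V(g_n)\le\sum_k|c_k-c_{k-1}|\le\V(f)+\ell_-+\ell_+ .
\]
The first two properties give $M^\alpha g_n\to M^\alpha f$ everywhere and $\liminf\|g_n\|_\infty\ge\max\{\ell_-,\ell_+\}$. As $M^\alpha g_n$ vanishes at infinity, the hypothesis yields in the limit
\[
M^\alpha f(x_0)+\sum_{i=1}^N|M^\alpha f(x_i)-M^\alpha f(x_{i-1})|+M^\alpha f(x_N)\le C\V(f)+\ell_-+\ell_+
\]
for all $x_0<\dots<x_N$. Finally, $\liminf_{x\to\pm\infty}M^\alpha f(x)\ge\ell_\pm$, and we may add to any partition points as far out as we like.
\end{proof}

From now on $f\in\A$ is not identically zero, and $m=M^\alpha f$. By the Tarski--Seidenberg theorem, $m$ is semialgebraic. Hence finitely many points divide $\R$ into intervals on each of which $m$ is constant or strictly monotone \cite[Chapters 2 and 3]{vdd}. For $g=f$ or $g=m$, let $N_g(\lambda)$ be the number of components of $\{g>\lambda\}$. Then
\begin{equation}\label{coarea}
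\V(g)=2\int_0^\infty N_g(\lambda)\mmd\lambda .
\end{equation}
This gives a quick proof of the monotonicity observed in \cite{ramos}.

\begin{lemm}\label{monotone}
If $\beta\ge\alpha\ge0$, then $\V(M^\beta f)\le\V(M^\alpha f)$.
\end{lemm}

\begin{proof}
The set $\{M^\beta f>\lambda\}$ is the union of the intervals $\beta I$ with $f_I>\lambda$, and each of these contains $\alpha I$. So each component of $\{M^\beta f>\lambda\}$ contains a component of $\{M^\alpha f>\lambda\}$, and \eqref{coarea} applies.
\end{proof}

A \emph{gap} at level $\lambda>0$ is a bounded component of $\{f\le\lambda\}$. It is \emph{filled} if $m>\lambda$ on it. A component of $\{m>\lambda\}$ is \emph{detached} if $f\le\lambda$ on it. Let $n(\lambda)$, $n^*(\lambda)$ and $d(\lambda)$ be the numbers of gaps, filled gaps and detached components at level $\lambda$.

Two consecutive components of $\{f>\lambda\}$ lie in the same component of $\{m>\lambda\}$ exactly when the gap between them is filled. Therefore $N_m=N_f-n^*+d$. Also $n=N_f-1$ on $(0,\|f\|_\infty)$. By \eqref{coarea},
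\begin{equation}\label{balance}
\V(m)=\V(f)+2\int_0^\infty\big(d(\lambda)-n^*(\lambda)\big)\mmd\lambda,
\qquad
2\int_0^\infty n(\lambda)\mmd\lambda=\V(f)-2\|f\|_\infty .
\end{equation}

For a detached component $W$, let $x(W)$ be the leftmost point at which $m$ attains its maximum over $W$. Since $m$ is piecewise monotone, only finitely many points $x_i$ arise in this way. We call them \emph{peaks}. Put $h_i=m(x_i)$, and let $\lambda_i<h_i$ be the infimum of the levels having a detached component $W$ with $x(W)=x_i$. Then
\begin{equation}\label{persistence}
\int_0^\infty d(\lambda)\mmd\lambda\le\sum_i(h_i-\lambda_i).
\end{equation}
Let $W_i$ be the component of $\{m>\lambda_i\}$ containing $x_i$. It is the increasing union of the detached components $W$ with $x(W)=x_i$. Hence
\begin{equation}\label{onW}
f\le\lambda_i\ \text{ and }\ m\le h_i\quad\text{on }W_i,
\end{equation}
and $x_i$ is the leftmost point of $W_i$ where $m=h_i$. We have $\lambda_i>0$, for otherwise $W_i=\R$ and $f=0$. So $W_i$ is bounded, and $m=\lambda_i$ at its endpoints.

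Finally, $m(x_i)>f(x_i)$, so neither very short nor very long intervals compete in the supremum defining $m(x_i)$. We may therefore fix a compact interval $I_i$ of positive length with
\[
x_i\in\alpha I_i\qquad\text{and}\qquad f_{I_i}=h_i .
\]

\section{Proof of Theorem \ref{sharp}}

In this section $\alpha=\frac15$. By Lemmas \ref{reduction} and \ref{monotone} and by \eqref{balance} and \eqref{persistence}, it suffices to show that
\begin{equation}\label{goal}
\sum_i(h_i-\lambda_i)\le\int_0^\infty n^*(\mu)\mmd\mu .
\end{equation}

\subsection{Analysis of maxima}
We call $T_i=\frac15I_i$ the \emph{top} of the peak $x_i$, and put $\rho_i=|T_i|$. On $T_i$ we have $m\ge h_i$. Thus $T_i\subset W_i$, and $m=h_i$ on $T_i$ by \eqref{onW}.

The tops are pairwise disjoint. Indeed, if $T_i$ meets $T_j$, then $m$ is constant on the interval $T_i\cup T_j$, which consequently lies in $W_i\cap W_j$. The choice of leftmost points then forces $x_i=x_j$.

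\begin{lemm}\label{shape}
We have $f\ge h_i$ at both endpoints of $I_i$, and $\overline{W_i}\subset I_i$. Every point of $I_i$ where $m<h_i$ lies in the interior of $3T_i$.
\end{lemm}

\begin{proof}
Drop the index and change variables so that $I=[0,5]$ and $T=[2,3]$. For $0<s\le\frac53$, the middle fifth of $[s,5]$ is $[2+\frac35s,3+\frac25s]$, which contains $3$. Thus $f_{[s,5]}\le m(3)=h=f_{[0,5]}$, and so $f_{[0,s]}\ge h$.

Letting $s\to0$ gives $f(0)\ge h$. Since $t$ belongs to the middle fifth of $[0,\frac53t]$, we also get $m(t)\ge h$ for $0\le t\le1$. By symmetry, $f(5)\ge h$ and $m\ge h$ on $[4,5]$. By \eqref{onW}, the interval $W$ contains neither $0$ nor $5$.
\end{proof}

We attach two more numbers to each peak:
\[
\mu_i=\min_{I_i}m,\qquad S_i=\max\{\dist(t,T_i)\colon t\in I_i,\ m(t)\le\lambda_i\}.
\]
Lemma \ref{shape} gives $\mu_i\le\lambda_i$ and $0<S_i<\rho_i$. For $0\le S\le\rho$, define
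\[
\Theta(\rho,S)=\frac23\cdot\frac{\rho-S}{2\rho-S}.
\]
This function is non-decreasing in $\rho$, decreasing in $S$, and at most $\frac13$.

The next lemma bounds the height of a peak by the depth of $f$ below $\mu_i$. What matters is that the level is $\mu_i$ rather than $\lambda_i$, because all gaps in $I_i$ below the level $\mu_i$ are filled.

\begin{lemm}[Charging lemma]\label{charge}
For each peak there is a function $\phi_i$ such that
\[
0\le\phi_i\le\frac1{5\rho_i}\chi_{\frac13I_i},\qquad
\int_\R\phi_i=\Theta(\rho_i,S_i),\qquad
h_i-\lambda_i\le\int_\R(\mu_i-f)_+\,\phi_i .
\]
\end{lemm}

\begin{proof}
Normalize as in Lemma \ref{shape}, and put $J=\frac13I=[\frac53,\frac{10}3]$ and $\eta=h-\lambda$. We claim that if $t\in(1,2)$ and $m(t)\le\nu\le\lambda$, then
\begin{equation}\label{window}
5\eta+\tfrac53(\lambda-\nu)\le\int_{5/3}^{5t/3}(\nu-f)_+ .
\end{equation}

Let $y\in(3,4)$ be the right endpoint of $W$, and put $a=\frac53(y-2)>\frac53$ and $b=\frac53t$. The middle fifth of $[a,5]$ begins at $y$, and that of $[0,b]$ ends at $t$. Hence
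\[
f_{[a,5]}\le\lambda\qquad\text{and}\qquad f_{[0,b]}\le\nu .
\]
Since $f_{[0,5]}=h$, the second inequality gives $f_{[b,5]}>h$. The middle fifth of $[b,5]$ begins at $2+t$, so $m(2+t)>h$, and $2+t\notin W$ by \eqref{onW}. As $2+t>3$, this means $2+t\ge y$, that is, $b\ge a$. Consequently
\[
\int_a^b(\nu-f)\ \ge\ \int_0^a(f-\nu)\ =\ \int_0^a(f-\lambda)+(\lambda-\nu)a\ \ge\ 5\eta+\tfrac53(\lambda-\nu),
\]
which proves \eqref{window}. The mirror image of \eqref{window} holds for $t\in(3,4)$.

Put $g=(\mu-f)_+$ and $\varepsilon=\lambda-\mu$. Apply \eqref{window}, or its mirror image, with $\nu=\mu$ at a minimum point of $m$ in $I$. This gives
\begin{equation}\label{first}
5\eta+\tfrac53\varepsilon\le\int_Jg .
\end{equation}
Next apply it with $\nu=\lambda$ at a point realizing $S$. The domain of integration is then an interval $J'\subset J$ of length $\frac53\sigma$, where $\sigma=1-S$. Since $(\lambda-f)_+\le g+\varepsilon$, we get
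\begin{equation}\label{second}
5\eta\le\int_{J'}g+\tfrac53\sigma\varepsilon .
\end{equation}
Adding $\sigma$ times \eqref{first} to \eqref{second} eliminates $\varepsilon$ and leaves
\[
\eta\le\int g\,\phi,\qquad\text{where}\quad\phi=\frac{\chi_{J'}+\sigma\chi_J}{5(1+\sigma)} .
\]
Clearly $0\le\phi\le\frac15\chi_J$, and $\int\phi=\frac23\cdot\frac{\sigma}{1+\sigma}=\Theta(1,S)$. The general statement follows by scaling.
\end{proof}

A smaller peak nearby makes $S_i$ large, and so reduces the mass of $\phi_i$.

\begin{lemm}\label{interact}
If $i\ne j$, $\rho_j\le\rho_i$ and $T_i$ meets $I_j$, then $S_i\ge\dist(T_i,T_j)+\rho_j$.
\end{lemm}

\begin{proof}
Suppose that $\lambda_i<h_j$. By \eqref{onW} and Lemma \ref{shape}, $W_i$ contains no endpoint of $I_j$. Since it meets $I_j$, we have $\overline{W_i}\subset I_j$. At the endpoints of $W_i$ we have $m=\lambda_i<h_j$, so they lie in the interior of $3T_j$. Then $T_i$ lies in the interior of $3T_j$ and misses $T_j$. This forces $\rho_i<\rho_j$, a contradiction.

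Hence $m=h_j\le\lambda_i$ on $T_j$. As $\dist(T_i,T_j)\le2\rho_j\le2\rho_i$, the interval $T_j$ meets $I_i$. It contains no endpoint of $I_i$, because $m\ge h_i$ there. So $T_j\subset I_i$, and the far endpoint of $T_j$ is a competitor in the definition of $S_i$.
\end{proof}

\subsection{A packing estimate}

\begin{prop}\label{packing}
For every peak $x_k$,
\[
\sum_{i\colon\rho_i\ge\rho_k}\ \int_{I_k}\phi_i\le1 .
\]
\end{prop}

\begin{proof}
Normalize so that $T_k=[-1,0]$ and $I_k=[-3,2]$. We consider only tops of length at least $1$, and call $L=\int_{I_k}\phi_i$ the \emph{load} of $T_i$. The load of $T_k$ is at most $\frac13$.

We describe the tops to the right of $T_k$; those to the left are treated by reflection. Let $T_i=[s,s+\rho]$, where $s>0$ and $\rho\ge1$. The interval $\frac13I_i$ begins at $s-\rho/3$, so Lemma \ref{charge} gives
\begin{equation}\label{overlap}
L\le\frac{\min\{5,\,(2-s+\rho/3)_+\}}{5\rho}.
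\end{equation}
If $s\le2$, then $T_i$ meets $I_k$, and Lemmas \ref{charge} and \ref{interact} give
\begin{equation}\label{near}
\rho>S_i\ge1+s\qquad\text{and}\qquad L\le\Theta(\rho,1).
\end{equation}

Call a top \emph{short} if $s+\rho<3$. Short tops satisfy \eqref{near}. There is at most one on each side, since a second one would have $s>1$ and hence $\rho>2$. Call the first top that is not short \emph{leading}, and all later ones \emph{remote}.

\medskip
\noindent\emph{Step 1: remote tops.} These have $s>3$. Put $u=s+3\ge6$ and $v=\rho/u$. We claim that
\begin{equation}\label{telescope}
L\le\frac{9v}{20u(1+v)}=\frac9{20}\Big(\frac1u-\frac1{u+\rho}\Big).
\end{equation}
If $v\ge3$, then \eqref{overlap} gives $L\le1/(uv)$, and \eqref{telescope} follows from $20(1+v)\le9v^2$. If $v\le3$, then
\[
2-s+\rho/3=5-u(1-v/3)\le2v-1,
\]
so $L\le(2v-1)_+/(5uv)$. Now \eqref{telescope} follows from $9v^2-4(2v-1)(1+v)=(v-2)^2\ge0$.

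The intervals $[u,u+\rho]$ are disjoint subsets of $[6,\infty)$. By \eqref{telescope}, the remote tops on one side have total load at most $\frac3{40}$.

\medskip
\noindent\emph{Step 2: short and leading tops.} By \eqref{overlap}, the leading top has load at most $\frac1{15}+\frac{(2-s)_+}{5\rho}$. Let $X$ be the sum of the second of these two terms and the load of the short top, where a missing top contributes zero. The total load on one side is at most
\[
X+\tfrac1{15}+\tfrac3{40}=X+\tfrac{17}{120}.
\]
Since $\frac13+2\cdot\frac{17}{120}+\frac{23}{60}=1$, it remains to prove that the two values of $X$, one for each side, have sum at most $\frac{23}{60}$.

If a side has no short top, then $\rho\ge3-s$ for its leading top, and so $X\le\frac2{15}$.

Suppose instead that it has a short top, of length $\rho\in(1,3)$ and load $L$. The leading top then begins beyond $\rho$. If it begins before $2$, it has length greater than $2$ by \eqref{near}. Hence
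\[
X\le L+\frac{(2-\rho)_+}{10}.
\]
We have $\Theta(\rho,1)\le\frac{2\rho-1}{12}$, as this is equivalent to $(2\rho-3)^2\ge0$. Therefore
\begin{equation}\label{shortX}
X\le\frac{4\rho+7}{60}\le\frac14\qquad\text{if }\rho\le2 .
\end{equation}
If $2\le\rho\le\frac52$, then $X\le\Theta(\frac52,1)=\frac14$. If $\rho\ge\frac52$, then \eqref{overlap} gives $X\le\frac1{15}+\frac4{25}<\frac14$. So $X\le\frac14$ in every case. As $\frac14+\frac2{15}=\frac{23}{60}$, we are done unless both sides have a short top.

\medskip
\noindent\emph{Step 3: two short tops.} Let these be $T$ and $T'$, with lengths $\rho\le\rho'$ and at distances $s$ and $s'$ from $T_k$. Let $S'$ be the value of $S_i$ for $T'$. We claim that $S'\ge1+\rho$.

If $T'$ meets $5T$, this follows from Lemma \ref{interact}, because $\dist(T,T')=s+1+s'$. Otherwise $s+1+s'>2\rho>\rho+1+s$, where we used \eqref{near}. Then $s'>\rho$, and \eqref{near} gives $S'\ge1+s'>1+\rho$.

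It follows that $1+\rho<\rho'<3$, so $1<\rho<2<\rho'$. On the side of $T'$, the value of $X$ is thus just the load of $T'$, which is at most $\Theta(3,1+\rho)$. By \eqref{shortX}, the two values of $X$ have sum at most
\[
\frac{4\rho+7}{60}+\frac23\cdot\frac{2-\rho}{5-\rho}.
\]
On $[1,2]$ the derivative of this expression is at most $\frac1{15}-\frac18<0$. Its value at $\rho=1$ is $\frac{21}{60}<\frac{23}{60}$.
\end{proof}

\subsection{Proof of $\V(M^\alpha f)\le\V(f)$ for $\alpha\ge\frac15$}
Let $0<\mu<\mu_i$. By Lemma \ref{shape}, $f>\mu$ at both endpoints of $I_i$. So every component of $\{f\le\mu\}$ that meets $I_i$ is a gap contained in $I_i$. This gap is filled, since $m\ge\mu_i$ on $I_i$. Lemma \ref{charge} and Fubini's theorem now give
\[
\sum_i(h_i-\lambda_i)\le\sum_i\int_0^{\mu_i}\int_{\{f\le\mu\}}\phi_i(t)\mmd t\mmd\mu
\le\int_0^\infty\sum_{G}\ \sum_{i\colon G\subset I_i}\int_G\phi_i(t)\mmd t\mmd\mu,
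\]
where $G$ runs over the filled gaps at level $\mu$. For each $G$ with a nonempty inner sum, choose among the indices with $G\subset I_k$ one for which $\rho_k$ is smallest. By Proposition \ref{packing}, the inner sum is at most $1$. This proves \eqref{goal}, and with it Theorem \ref{sharp}.\qed

\section{Proof of Theorem \ref{centered}}

In this section $\alpha=0$, so $I_i=[a_i,b_i]$ is centered at $x_i$. By Lemmas \ref{reduction} and \ref{monotone} and by \eqref{balance}, it suffices to show that
\begin{equation}\label{goal2}
\int_0^\infty d(\lambda)\mmd\lambda\le\log12\int_0^\infty n(\mu)\mmd\mu .
\end{equation}

\subsection{Analysis of maxima}
Let $z_i$ be the rightmost point at which $f$ attains its maximum over $I_i$. Since $f(z_i)\ge h_i>f(x_i)$, we have $z_i\ne x_i$. Call $x_i$ a \emph{right peak} if $z_i>x_i$, and a \emph{left peak} otherwise. Write $d=d_++d_-$, where $d_+$ counts the detached components $W$ for which $x(W)$ is a right peak.

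For a right peak, we shrink $I_i$ while keeping its right endpoint fixed:
\[
u_i(s)=f_{[2s-b_i,\,b_i]},\qquad x_i\le s<z_i .
\]
Then $u_i(x_i)=h_i$, $u_i\le m$, $u_i\le f(z_i)$, and
\begin{equation}\label{slope}
-u_i'(s)=\frac{f(2s-b_i)-u_i(s)}{b_i-s}.
\end{equation}
Let $U(s)$ be the largest of those $u_i(s)$ that are defined, and let $U(s)=0$ if none is. The function $U$ is right-continuous and $U\le m$.

Each $u_i$ is piecewise rational. So finitely many points divide $\R$ into open intervals, which we call \emph{pieces}, on each of which $U$ either is constant or coincides with a single $u_j$ whose derivative does not vanish. Let $E$ be the set of points $s$ that lie in a piece and satisfy $U'(s)<0$ and $f(s)\le U(s)$.

\begin{lemm}\label{crossing}
We have $\displaystyle\int_0^\infty d_+(\lambda)\mmd\lambda\le\int_E|U'(s)|\mmd s$.
\end{lemm}

\begin{proof}
Discard the finitely many levels that are one-sided limits of $U$ at division points. Let $W=(y,y')$ be a detached component at one of the remaining levels $\lambda>0$, and suppose that $x(W)=x_i$ is a right peak. Then $U(x_i)>\lambda\ge U(y')$. Let $s\in(x_i,y']$ be the first point after $x_i$ with $U(s)\le\lambda$. Since $s\in\overline W$, we have $f(s)\le\lambda$.

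Suppose that $U(s-)>\lambda$. Then $u_j(s-)>\lambda$ for some $j$, and $u_j$ cannot be defined at $s$, so $s=z_j$. But then $u_j(s-)\le f(z_j)\le\lambda$, a contradiction. Hence $U(s-)=\lambda$.

By the choice of $\lambda$, the point $s$ lies in a piece. Therefore $s\in E$ and $U(s)=\lambda$. Different components $W$ give different points $s$, so $d_+(\lambda)\le\#\{s\in E\colon U(s)=\lambda\}$. Integrate in $\lambda$ and change variables on each piece.
\end{proof}

For $s\in E$, let $u_j$ be the function that coincides with $U$ on the piece containing $s$, and put $r_+(s)=b_j-s$. By \eqref{slope},
\[
|U'(s)|=\int_{U(s)}^{f(s-r_+(s))}\frac{\mathrm d\mu}{r_+(s)} .
\]
For a level $\mu$ strictly between the limits of this integral, we have
\[
f(s)<\mu<f(s-r_+(s))\le f(z_j),\qquad s<z_j\le s+r_+(s).
\]
So $s$ lies in a gap $G=[p,q]$ at level $\mu$, with $s-r_+(s)<p<q<z_j$. In particular,
\begin{equation}\label{plus}
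G\subset[s-r_+(s),s+r_+(s)]\qquad\text{and}\qquad\max_{[s-r_+(s),\,p]}f\le\max_{[q,\,s+r_+(s)]}f .
\end{equation}

The left peaks are handled by the mirror image of this argument, with radii $r_-(s)$. There $z_j<p$. Because $z_j$ is the \emph{rightmost} maximum point in $I_j$, the inequality is now strict:
\begin{equation}\label{minus}
G\subset[s-r_-(s),s+r_-(s)]\qquad\text{and}\qquad\max_{[s-r_-(s),\,p]}f>\max_{[q,\,s+r_-(s)]}f .
\end{equation}
Lemma \ref{crossing}, its mirror image and Fubini's theorem give
\begin{equation}\label{sumgaps}
\int_0^\infty d(\lambda)\mmd\lambda\le\int_0^\infty\sum_G\bigg(\int_{G_+}\frac{\mathrm ds}{r_+(s)}+\int_{G_-}\frac{\mathrm ds}{r_-(s)}\bigg)\mmd\mu .
\end{equation}
Here $G$ runs over the gaps at level $\mu$, and $G_+$ and $G_-$ are subsets of $G$ on which \eqref{plus} and \eqref{minus} hold, respectively.

\subsection{The contribution of one gap}

\begin{lemm}\label{onegap}
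The expression in parentheses in \eqref{sumgaps} is at most $\log12$.
\end{lemm}

\begin{proof}
By scaling, let $G=[0,1]$. Both radii are at least $\max\{s,1-s\}$. On $G_+\cap G_-$, put $R=\max\{r_+,r_-\}$. The expression is at most
\[
\int_0^1\frac{\mathrm ds}{\max\{s,1-s\}}+\int_{G_+\cap G_-}\frac{\mathrm ds}{R(s)}=\log4+\int_{1/2}^\infty|\{R<\tau\}|\,\frac{\mathrm d\tau}{\tau^2}.
\]

Let $s<s'$ be two points of $\{R<\tau\}$. Write the interval of radius $r_+(s)$ about $s$ as $[-\sigma,1+\theta]$, and the interval of radius $r_-(s')$ about $s'$ as $[-\sigma',1+\theta']$. The four numbers $\sigma,\theta,\sigma',\theta'$ lie in $[0,2\tau-1)$, and
\[
2(s'-s)=(\theta'-\theta)+(\sigma-\sigma').
\]
If both terms on the right were nonnegative, then \eqref{plus} would give
\[
\max_{[-\sigma',0]}f\le\max_{[-\sigma,0]}f\le\max_{[1,1+\theta]}f\le\max_{[1,1+\theta']}f,
\]
contradicting \eqref{minus} at $s'$. So one term is negative, and $2(s'-s)<2\tau-1$.

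It follows that $|\{R<\tau\}|\le\min\{1,\tau-\frac12\}$. Finally,
\[
\int_{1/2}^{3/2}\frac{\tau-\frac12}{\tau^2}\mmd\tau+\int_{3/2}^\infty\frac{\mathrm d\tau}{\tau^2}=\log3 .\qedhere
\]
\end{proof}

Inserting Lemma \ref{onegap} into \eqref{sumgaps} gives \eqref{goal2}, and Theorem \ref{centered} follows.\qed

\section{Comments and remarks}\label{comments}

\subsection{The discrete centered operator}
For $f\colon\Z\to\R$, let
\[
M_\Z f(n)=\sup_{k\ge0}\frac1{2k+1}\sum_{|j|\le k}|f(n+j)|,\qquad\V_\Z(f)=\sum_{n\in\Z}|f(n+1)-f(n)| .
\]
Bilz and Weigt \cite{bw} noted that any constant valid on $\R$ is also valid on $\Z$. We thus improve the constant of \cite{temur} as well.

\begin{corol}
If $\V_\Z(f)<\infty$, then $\V_\Z(M_\Z f)\le(1+\log12)\,\V_\Z(f)$.
\end{corol}

\begin{proof}
Let $F=f(n)$ on $[n-\frac12,n+\frac12)$, so that $\V(F)=\V_\Z(f)$. The average of $|F|$ over $[n-r,n+r]$ is constant for $r\le\frac12$ and monotone in $r$ between consecutive half-integers. At half-integers it equals the discrete average. Hence $MF(n)=M_\Z f(n)$, and Theorem \ref{centered} applies.
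\end{proof}

\subsection{The remaining range}
Let $B(\alpha)$ be the best constant in $\V(M^\alpha f)\le B(\alpha)\V(f)$. We have shown that
\[
B(\alpha)=1\quad\text{for }\alpha\ge\tfrac15,\qquad 1\le B(\alpha)\le1+\log12\quad\text{for }0\le\alpha<\tfrac15 .
\]
By Lemma \ref{reduction} and \eqref{balance}, $B(\alpha)=1$ if and only if $\int d\le\int n^*$ for all $f\in\A$.

We have no reason to think that $\frac15$ is a true threshold. Proposition \ref{packing}, however, relies on the tops occupying a fixed fraction of their intervals, and this is lost as $\alpha\to0$. The proof of Theorem \ref{centered} allows arbitrarily narrow peaks, but it discards the term $n^*$ and so cannot give the constant one. We have not been able to combine the two arguments.

\end{document}
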